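\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Great circles and supports of $p$-frame energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A40, 31E05}
\keywords{Potential energy minimization, $p$-frame energy, positive definite kernels}

\begin{document}

\begin{abstract}
Bilyk, Glazyrin, Matzke, Park, and Vlasiuk proved that minimizers of the $p$-frame energy have supports with empty interior unless $p$ is an even integer. We derive this theorem, for all such $p$ at once, from the sign of one Taylor coefficient. The proof also shows that the support meets every great circle in a finite set.
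\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many optimization questions in discrete geometry and frame theory ask how to spread a unit mass over the sphere $\S^{d-1}$, $d\ge 2$, so that its self-interaction is as small as possible. For $f\in C[-1,1]$, this interaction is measured by the \emph{energy integral}
\begin{equation}\label{eq:energy}
I_f(\mu)=\int_{\S^{d-1}}\int_{\S^{d-1}} f(\langle x,y\rangle)\,d\mu(x)\,d\mu(y).
\end{equation}
The formula makes sense for all finite signed Borel measures, but by a \emph{minimizer} we always mean one in the class of Borel probability measures. Minimizers exist by weak-$*$ compactness.

The choice $f(t)=|t|^p$, $p>0$, gives the \emph{$p$-frame energy}. If $p\in2\N$, the normalized surface measure $\sigma$ is one of its minimizers \cite{EO}. For all other $p$, Bilyk, Glazyrin, Matzke, Park, and Vlasiuk conjectured that each minimizer has finite support. They confirmed this in the cases governed by tight designs \cite{BGMPV22}, and in general they obtained the following result \cite[Theorem 1.3]{BGMPV21}.

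\begin{theorem}\label{t:main}
If $p>0$ and $p\notin 2\N$, then the support of every minimizer of the $p$-frame energy on $\S^{d-1}$ has empty interior.
\end{theorem}

The purpose of this note is to give a short, self-contained proof. Since every non-empty open set contains an arc of a great circle, it is enough to establish a stronger, quantitative statement.

\begin{theorem}\label{t:arc}
Let $p>0$, $p\notin2\N$. There exists $\ell=\ell(p,d)>0$ such that, for every minimizer $\mu$ of the $p$-frame energy on $\S^{d-1}$, each great-circle arc of length $\ell$ contains at most $\lceil p\rceil+1$ points of $\supp\mu$.
\end{theorem}

The proof in \cite{BGMPV21}, modeled on work of Finster and Schiefeneder \cite{FS}, shows that for an interior point $z$ of the support, the hyperplane $z^\perp$ must both miss and meet the support. The first claim requires a finite-difference test of positive definiteness and a count of the zeros of an exponential sum. The second applies iterated Laplace--Beltrami operators to the potential of the minimizer. We keep the idea of a finite-difference test along a great circle. However, we use only points near $z$, and neither $z^\perp$, nor the potential, nor the Laplace--Beltrami operator appears.

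Several ingredients are known. The kernel is positive definite on the support of a minimizer even after the minimal energy $E$ is subtracted; this is Lemma \ref{l:pd} below, which appears in this form as \cite[Lemma 2.1]{Park}. FitzGerald and Horn \cite{FH} showed that the matrices $[(1+\varepsilon ij)^p]_{i,j=1}^n$ fail to be positive semidefinite for non-integer $p<n-2$ and small $\varepsilon>0$, and Jain \cite{Jain} extended this to arbitrary distinct positive nodes. Together with Lemma \ref{l:pd}, these results already imply Theorem \ref{t:main} for \emph{non-integer} $p$. The closest recent work is that of Park \cite{Park}, who uses divided differences and continuation on Riemann surfaces to exclude algebraic arcs from minimizing supports. His criterion covers great circles for non-integer $p$, and he proves finiteness of the support for rational $p$ with reduced denominator at least $d$. (We have not seen the earlier manuscript cited there as [P26].)

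These obstructions do not apply to odd $p$, for which $(1+st)^p$ is a positive definite polynomial kernel. Our contribution is the observation that, if the constant $E$ is retained, then one explicit Taylor coefficient is negative for \emph{every} $p\notin 2\N$; see \eqref{eq:coef}. The whole theorem thus reduces to inspecting a binomial coefficient.

Section \ref{sec:background} proves two standard lemmas, and Section \ref{sec:proof} deduces Theorem \ref{t:arc} from them. Section \ref{sec:discrete}, which is not needed for Theorems \ref{t:main} and \ref{t:arc}, gives a short proof of the other theorem announced in the introduction of \cite{BGMPV21}, on the existence of discrete minimizers.

\section{Background}\label{sec:background}

\subsection{Positive definiteness on the support}
The first lemma is the second-order condition for a minimum. Versions of it can be found in \cite{Bjorck,FS,BMV,Park}.

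\begin{lemma}\label{l:pd}
Let $f\in C[-1,1]$, let $\mu$ minimize $I_f$, and put $E=I_f(\mu)$. Then for all $x_0,\dots,x_k\in\supp\mu$ and $c_0,\dots,c_k\in\R$,
\begin{equation}\label{eq:pd}
\sum_{i,j=0}^k c_ic_j\big(f(\langle x_i,x_j\rangle)-E\big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form $J=I_{f-E}$ vanishes at $\mu$. It is non-negative on probability measures, and hence, by scaling, on all positive measures. If $d\nu=g\,d\mu$ with $g$ bounded, then $\mu\pm\varepsilon\nu$ are positive for small $\varepsilon>0$, so
\[
2\varepsilon^2J(\nu)=J(\mu+\varepsilon\nu)+J(\mu-\varepsilon\nu)\ge0 .
\]
Take $g=\sum_j c_j\mathbf 1_{B_j}/\mu(B_j)$, where $B_j$ is the cap of radius $r$ centered at $x_j$; here $\mu(B_j)>0$ because $x_j\in\supp\mu$. By continuity of $f$, as $r\to0$ the value $J(\nu)$ tends to the sum in \eqref{eq:pd}.
\end{proof}

\subsection{Divided differences}
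The second lemma is the classical mean value theorem for divided differences, applied in each of two variables.

\begin{lemma}\label{l:dd}
Let $t_0,\dots,t_k$ be distinct points of an interval $T$, and set $a_j=\prod_{i\ne j}(t_j-t_i)^{-1}$. If $H$ is smooth on $T\times T$, then for some $\xi,\eta\in T$,
\[
\sum_{i,j=0}^k a_ia_jH(t_i,t_j)=\frac{\partial_s^k\partial_t^kH(\xi,\eta)}{(k!)^2}.
\]
\end{lemma}

\begin{proof}
For a smooth function $g$ on $T$, the sum $\sum_j a_jg(t_j)$ is the coefficient of $t^k$ in the Lagrange polynomial $L$ interpolating $g$ at $t_0,\dots,t_k$. Since $g-L$ has $k+1$ zeros, Rolle's theorem gives $\sum_j a_jg(t_j)=g^{(k)}(\xi)/k!$ for some $\xi\in T$. Apply this first to $s\mapsto\sum_ja_jH(s,t_j)$ and then to $t\mapsto\partial_s^kH(\xi,t)$.
\end{proof}

\section{Supports of $p$-frame energy minimizers: the proof of Theorems \ref{t:main} and \ref{t:arc}}\label{sec:proof}

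\begin{proof}[Proof of Theorem \ref{t:arc}]
Let $f(t)=|t|^p$, let $\mu$ be a minimizer, and put $E=I_f(\mu)$. Then $E>0$, since the integrand in \eqref{eq:energy} is continuous, non-negative, and equal to $1$ on the diagonal. For $|s|,|t|<1$ define
\[
H(s,t)=(1+st)^p-E\,(1+s^2)^{p/2}(1+t^2)^{p/2}.
\]
Set $k=\lceil p\rceil+1$, and let $b$ be the coefficient of $t^k$ in the binomial series of $(1+t^2)^{p/2}$. The coefficient of $s^kt^k$ in $H$ is
\begin{equation}\label{eq:coef}
\binom pk-Eb^2=\frac{p(p-1)\cdots(p-\lceil p\rceil)}{k!}-Eb^2 ,
\end{equation}
and it is negative. Indeed, if $p$ is not an integer, exactly one factor in the numerator is negative, namely the last, and the others are positive. If $p$ is odd, the numerator vanishes, but then $k$ is even and $b=\binom{p/2}{k/2}\neq0$, because $p/2$ is not an integer. Hence there is $\delta=\delta(p,d)\in(0,1)$ such that
\begin{equation}\label{eq:neg}
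\partial_s^k\partial_t^kH<0\quad\text{on }[-\delta,\delta]^2 .
\end{equation}

Every great-circle arc of length $\ell=2\arctan\delta$ can be parametrized as
\[
x(t)=\frac{z+tw}{\sqrt{1+t^2}},\qquad |t|\le\delta,
\]
with $z,w$ orthonormal, and on such an arc
\[
H(s,t)=(1+s^2)^{p/2}(1+t^2)^{p/2}\big(|\langle x(s),x(t)\rangle|^p-E\big).
\]
Suppose that the arc contains $k+1$ distinct points $x(t_0),\dots,x(t_k)$ of $\supp\mu$, and let $a_j$ be as in Lemma \ref{l:dd}. Lemma \ref{l:pd} with $c_j=a_j(1+t_j^2)^{p/2}$ gives $\sum_{i,j}a_ia_jH(t_i,t_j)\ge0$. By Lemma \ref{l:dd} and \eqref{eq:neg}, the same sum is negative, a contradiction.
\end{proof}

This also proves Theorem \ref{t:main}. Note that for even $p$ both terms in \eqref{eq:coef} vanish, in agreement with the fact that $\sigma$ is then a minimizer.

\begin{corollary}
If $p>0$, $p\notin2\N$, and $\mu$ minimizes the $p$-frame energy, then $\supp\mu$ meets every great circle in a finite set, and $\sigma(\supp\mu)=0$.
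\end{corollary}

\begin{proof}
A great circle is covered by finitely many arcs of length $\ell$. The second claim follows from the first by Fubini's theorem in polar coordinates centered at any point of the sphere.
\end{proof}

For $d=2$ this recovers the finiteness of the support, which also follows from \cite{BGMPV22}. For $d\ge3$ the argument does not settle the discreteness conjecture.

\section{Energies with discrete minimizers}\label{sec:discrete}

Let $\widehat f_n$ denote the Gegenbauer coefficients of $f$ associated with $\S^{d-1}$, and let $\mathcal H_n^d$ be the space of spherical harmonics of degree $n$. We use two classical facts. By the addition formula, the $n$-th Gegenbauer polynomial of $\langle x,y\rangle$ belongs to $\mathcal H_n^d$ as a function of $y$. By Schoenberg's theorem \cite{Sch}, if $Q\in C[-1,1]$ has non-negative Gegenbauer coefficients, then $I_Q(\nu)\geq 0$ for all signed measures $\nu$.

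The next result is \cite[Theorems 1.2 and 3.3]{BGMPV21}, where it is derived from a description of the extreme points of sets of measures with prescribed moments. That description can be avoided by applying Carath\'eodory's theorem inside the support of a minimizer, as is done for kernels of finite rank in \cite[Corollary 1.1]{Park}.

\begin{theorem}
Let $f\in C[-1,1]$, and assume that $M=\{0\}\cup\{n:\widehat f_n>0\}$ is finite. Then $I_f$ has a minimizer supported on at most $N=\sum_{n\in M}\dim\mathcal H_n^d$ points.
\end{theorem}

\begin{proof}
Let $\mu$ be a minimizer, $E=I_f(\mu)$, and $F(x)=\int f(\langle x,y\rangle)\,d\mu(y)$. Differentiating $I_f((1-\varepsilon)\mu+\varepsilon\delta_x)$ at $\varepsilon=0$ gives $F\ge E$. Since $F$ is continuous and $\int F\,d\mu=E$, we have $F=E$ on $\supp\mu$.

Let $1,Y_1,\dots,Y_{N-1}$ be a basis of $V=\bigoplus_{n\in M}\mathcal H_n^d$, and put $Y=(Y_1,\dots,Y_{N-1})$. The point $\int Y\,d\mu\in\R^{N-1}$ lies in the convex hull of the compact set $Y(\supp\mu)$. By Carath\'eodory's theorem, there is a probability measure $\mu^*$, carried by at most $N$ points of $\supp\mu$, such that $\nu=\mu^*-\mu$ annihilates $V$.

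Write $f=P-Q$, where $P$ is the part of the Gegenbauer expansion of $f$ with degrees in $M$. The two facts above give $I_P(\nu)=0$ and $I_Q(\nu)\ge0$. Also $\int F\,d\nu=0$, because $\nu$ has total mass zero and is carried by $\supp\mu$. Therefore
\[
I_f(\mu^*)=I_f(\mu)+2\int F\,d\nu+I_f(\nu)=E-I_Q(\nu)\le E,
\]
so $\mu^*$ is a minimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGMPV21} D. Bilyk, A. Glazyrin, R. Matzke, J. Park, O. Vlasiuk, \emph{Energy on spheres and discreteness of minimizing measures}, J. Funct. Anal. \textbf{280} (2021), 108995; arXiv:1908.10354. Theorem numbers refer to the arXiv version.

\bibitem{BGMPV22} D. Bilyk, A. Glazyrin, R. Matzke, J. Park, O. Vlasiuk, \emph{Optimal measures for $p$-frame energies on spheres}, Rev. Mat. Iberoam. \textbf{38} (2022), 1129--1160.

\bibitem{BMV} D. Bilyk, R. Matzke, O. Vlasiuk, \emph{Positive definiteness and the Stolarsky invariance principle}, arXiv:2110.04138.

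\bibitem{Bjorck} G. Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956), 255--269.

\bibitem{EO} M. Ehler, K. A. Okoudjou, \emph{Minimization of the probabilistic $p$-frame potential}, J. Statist. Plann. Inference \textbf{142} (2012), 645--659.

\bibitem{FS} F. Finster, D. Schiefeneder, \emph{On the support of minimizers of causal variational principles}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 321--364.

\bibitem{FH} C. H. FitzGerald, R. A. Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. \textbf{61} (1977), 633--642.

\bibitem{Jain} T. Jain, \emph{Hadamard powers of some positive matrices}, Linear Algebra Appl. \textbf{528} (2017), 147--158; arXiv:1803.06803.

\bibitem{Park} J. Park, \emph{Finite-rank rigidity and Nash-curve discreteness for correlation potentials}, arXiv:2610.40475 (2026).

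\bibitem{Sch} I. J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\end{thebibliography}

\end{document}
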